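\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Dic}{{\rm Dic}}
\newcommand{\Diag}{{\rm diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rt}{\rtimes}

\title[Irreducible automorphism groups of smooth threefolds]
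{Irreducible automorphism groups of smooth threefolds in $\P^4$,
and a quintic with $300$ automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible subgroups of $\PGL(5,\C)$ which preserve a smooth
hypersurface of degree $d\ge 3$. They lie in ten types of groups, governed by
congruences on $d$. Existence is proved in all but finitely many cases. For
$d=5$ we find an explicit smooth quintic whose automorphism group, of order
$300$, embeds in none of the $22$ groups of Oguiso and Yu, so their
classification is incomplete. In every dimension, we characterize the
irreducible groups which occur in large degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$, except where we reduce modulo a prime.

Let $X\subset\P^4$ be a smooth hypersurface of degree $d\ge3$. Then $\Aut(X)$
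is a finite subgroup of $\PGL(5,\C)$ (\cite{MM63}). The possible groups have
been studied one degree at a time: for $d=5$ by Oguiso and Yu \cite{OY}, for
$d=3$ by Wei and Yu \cite{WY20}, and for $d=4$ by Zhu \cite{Zhu26}. For
arbitrary degree and dimension, the abelian groups are treated in \cite{Zh22},
and the groups of largest order in \cite{EL25}, \cite{YYZ25}.

Our purpose is to treat all degrees at once for the \emph{irreducible} groups,
that is, those which preserve no proper linear subspace. The main results are
Theorems \ref{thm:main} and \ref{thm:quintic}. The first gives the list of
groups for each $d$. The second concerns $d=5$, where the list contains a
group of order $300$ that is missing from \cite[Theorem 2.2]{OY}. No computer
calculation is used in our arguments.

The classification has three steps:

(i) list the candidates, using Brauer's work on linear groups of degree five
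(Section \ref{s:proof});

(ii) derive congruences on $d$ from the action of the gradient map on
eigenspaces (Lemma \ref{lem:E});

(iii) produce a smooth invariant form in the degrees which remain (Sections
\ref{s:simple}, \ref{s:heis}).

The difficulty lies in (iii), since each group comes with infinitely many
degrees. We use three tools for it.

(I) In large degree, the conditions of step (ii) are sufficient. This holds in
every dimension, and for irreducible groups the bound on the degree depends
only on the dimension (Theorem \ref{thm:large}, Corollary \ref{cor:large}).

(II) If a prime $p$ divides $d-1$, the Frobenius map often gives a smooth
invariant form in characteristic $p$, which we lift (Lemma \ref{lem:frob}).
The smoothness here is the classical smoothness of Hermitian hypersurfaces.

(III) A Chern class argument shows that the gradients of smooth forms of
different degrees are as independent as the dimension allows. Hence a few
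small degrees account for all the larger ones (Lemma \ref{lem:boot}).

The conditions in (I) and (III) are modelled on the criteria for diagonal
groups and weighted homogeneous polynomials in \cite{KS92}, \cite{IF00},
\cite{Zh22}. The closest earlier counterpart of Theorem \ref{thm:main} is
Yoshida's determination of the degrees of the smooth plane curves invariant
under a primitive simple group (\cite{Yo21}).

We should also say what is not proved. Reducible groups are not classified in
general. For four of the ten types, existence is left open in finitely many
degrees, all of them multiples of $5$ between $10$ and $5995$. Finally, the
corrected number of maximal groups for quintics is $23$ provided that the
part of \cite{OY} on liftable groups is correct. We have not rechecked that
part (Remark \ref{rmk:23}), and none of our theorems depends on it.

\medskip
\noindent{\bf Notations and conventions.}
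We put $q:=d-1$, $\xi_k:=e^{2\pi i/k}$, $\xi:=\xi_5$ and $\omega:=\xi_3$. The
group of scalar matrices of order dividing $k$ is $\mu_k$.

A form $F$ on $V=\C^N$ is \emph{smooth} if its gradient $\nabla F:V\to V^*$
vanishes only at $0$. A subgroup of $\GL(V)$ \emph{fixes} $F$ if $F\circ A=F$
for all its elements $A$. If a finite group $G\subset\PGL(V)$ preserves
$\{F=0\}$, we put
$$G_F:=\{A\in\GL(V)\mid [A]\in G,\ F\circ A=F\}.$$
This is a central extension of $G$ by $\mu_d$. As in \cite{OY}, $G$ is
\emph{$F$-liftable} if the extension splits.

If a group $S$ acts on $V$ and $\lambda:S\to\C^*$ is a character, then
$V(S,\lambda)$ is the subspace on which $S$ acts by $\lambda$.

We write $C_k$, $Q_8$ and $\Dic_3=C_3\rt C_4$ for the cyclic group, the
quaternion group and the dicyclic group of order $12$, and $\mathfrak S_k$,
$\mathfrak A_k$ for the symmetric and alternating groups. References to
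\cite{OY} are to the version of May 4, 2015.

\section{Examples of group actions and main Theorems}\label{s:ex}

We first describe the groups. Index the coordinates of $\C^5$ by $k\in\F_5$,
and consider the transformations
$$A_1:x_k\mapsto x_{k+1},\qquad A_2:x_k\mapsto\xi^kx_k,\qquad
A_3:x_k\mapsto x_{2k},$$
$$A_4=-\frac1{\sqrt5}\bigl(\xi^{\,j^2-jk+k^2}\bigr)_{j,k\in\F_5}.$$
The Heisenberg group $H=\la A_1,A_2\ra$ has order $125$ and center $\mu_5$.
Its normalizer in $\SL(5,\C)$ is $H\rt\SL(2,5)$ (\cite{HM73}). For
$K\subset\SL(2,5)$, we denote the image of $H\rt K$ in $\PGL(5,\C)$ by
$C_5^2\rt K$.

\begin{example}\label{ex:main}
To each degree $d\ge3$ we attach the following subgroups of $\PGL(5,\C)$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|l|l|l}
 & group & order & degrees\\ \hline
(1) & $C_d^4\rt\mathfrak S_5$ & $120d^4$ & all $d$\\
(2) & $C_{(q^5+1)/d}\rt C_5$ & $5(q^5+1)/d$ & all $d$\\
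(3) & $\mathfrak A_5$ & $60$ & $d\equiv0,2\pmod 3$\\
(4) & $\mathfrak S_6$ & $720$ & $d\equiv0,2\pmod 6$\\
(5) & $\PSL(2,11)$ & $660$ & $d\equiv0,2\pmod 3$ and\\
 & & & $d\equiv0,3,7,8,9\pmod{11}$\\
(6) & $\PSp(4,3)$ & $25920$ & $d\equiv0\pmod 6$\\
(7) & $C_5^2\rt\SL(2,5)$ & $3000$ & $d\equiv0,20\pmod{30}$\\
(8) & $C_5^2\rt\SL(2,3)$ & $600$ & $d\equiv10\pmod{30}$\\
(9) & $C_5^2\rt\Dic_3$ & $300$ & $d\equiv5,15\pmod{30}$\\
(10) & $C_5^2\rt C_6$ & $150$ & $d\equiv25\pmod{30}$
\end{tabular}
\end{center}
Here (1) and (2) are the groups of monomial automorphisms of the Fermat
threefold $\sum x_k^d=0$ and of the Klein threefold $\sum x_k^qx_{k+1}=0$. The
group (4) permutes the coordinates on $\{x_1+\dots+x_6=0\}\subset\C^6$, and
(3) is its transitive subgroup $\PSL(2,5)$. The groups (5) and (6) act by
their irreducible representations of degree five.
\end{example}

\begin{theorem}\label{thm:main}
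Let $d\ge3$.

{\rm(i)} An irreducible subgroup of $\PGL(5,\C)$ which preserves a smooth
hypersurface of degree $d$ is conjugate to a subgroup of one of the groups
attached to $d$ in Example \ref{ex:main}.

{\rm(ii)} Conversely, let $G$ be one of the groups attached to $d$. In the
cases {\rm(7)--(10)}, assume that $d=5$ or $d\ge2|G|$. Then $G$ preserves a
smooth hypersurface of degree $d$.
\end{theorem}

In particular, the classification is complete if $5\nmid d$, if $d=5$, and if
$d\ge6000$. For quintics, put $\tau=(1+\sqrt5)/2$ and
\begin{equation}\label{eq:F0}
\begin{split}
F_0={}&(5\sqrt5-2)\sum_k x_k^5
+20\tau\sum_k x_k^3\,(x_{k+1}x_{k-1}+x_{k+2}x_{k-2})\\
&-30\tau^{-1}\sum_k x_k\,(x_{k+1}^2x_{k-1}^2+x_{k+2}^2x_{k-2}^2)
-240\,x_0x_1x_2x_3x_4.
\end{split}
\end{equation}

\begin{theorem}\label{thm:quintic}
{\rm(i)} The quintic $X_0=\{F_0=0\}$ is smooth. Its automorphism group is
$C_5^2\rt\Dic_3$, generated by $[A_1],\dots,[A_4]$.

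{\rm(ii)} The subgroup $C_5^2\rt C_6$ fixes the holomorphic $3$-form of $X_0$,
and is not isomorphic to a subgroup of any of the $22$ groups of
\cite[Example 2.1]{OY}. Thus Theorems 2.2 and 10.4 of \cite{OY} are false as
stated.

{\rm(iii)} Let $G$ be a group of automorphisms of a smooth quintic threefold
$\{F=0\}$. If $G$ is not $F$-liftable, then it is conjugate to a subgroup of
one of the groups {\rm(1), (2), (9)} of Example \ref{ex:main}.
\end{theorem}

These theorems are proved in Sections \ref{s:proof} and \ref{s:quintic}.

\section{Smoothness of hypersurfaces and the eigenspace condition}

{\it In this section, $V=\C^N$ has any dimension, $G\subset\GL(V)$ is finite,
and $d\ge3$.}

\begin{lemma}\label{lem:E}
If $G$ fixes a smooth form of degree $d$, then
\begin{equation}\tag{E}\label{E}
\dim V(S,\lambda)\le\dim V(S,\lambda^{-q})
\end{equation}
for every subgroup $S\subset G$ and every character $\lambda:S\to\C^*$. In
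particular, if the order of $g\in G$ is a power of a prime dividing $q$, then
$1$ is an eigenvalue of $g$ of maximal multiplicity.
\end{lemma}

\begin{proof}
The gradient is equivariant and homogeneous of degree $q$. So it maps
$V(S,\lambda)$ to $V^*(S,\lambda^q)$, which is dual to $V(S,\lambda^{-q})$. It
vanishes only at $0$, and this gives the inequality. For the last assertion,
apply \eqref{E} repeatedly to $\la g\ra$.
\end{proof}

\begin{theorem}\label{thm:large}
Suppose that $G$ has an abelian normal subgroup $A$ of order prime to $q$,
and that $d\ge2[G:A]$. Then $G$ fixes a smooth form of degree $d$ if and only
if \eqref{E} holds for all $S$ and $\lambda$.
\end{theorem}

\begin{proof}
Assume \eqref{E} and put $m=[G:A]$. Let $V=\bigoplus V_\chi$ be the weight
decomposition under $A$. By \eqref{E} and the hypothesis on $|A|$, the map
$\sigma:\chi\mapsto\chi^{-q}$ permutes the weights. It commutes with the
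action of $G$. Let $M$ be the vector space of $G$-equivariant maps
$\varphi:V\to V^*$ of the shape $\varphi(x)=\sum\varphi_\chi(x_\chi)$, where
$\varphi_\chi:V_\chi\to(V_{\sigma\chi})^*$ is a homogeneous polynomial map of
degree $q$. We show that the invariant form
$$F_\varphi(x)=\sum_\chi\la\varphi(x_\chi),x_{\sigma\chi}\ra$$
is smooth for general $\varphi\in M$.

\smallskip
{\bf Step one: interpolation.}
Let $v_1,\dots,v_r$ be weight vectors whose lines lie in distinct $G$-orbits.
Assume that these orbits together have at most $m$ lines in each $V_\chi$.
Let $S_j\supset A$ be the stabilizer of $\C v_j$, acting on it by $\lambda_j$.
Choose an $S_j$-stable complement $U_j$ of $\C v_j$ in its weight space. For
$\varphi\in M$ put
$$a_j=\varphi(v_j)\in E_j:=V^*(S_j,\lambda_j^q),\qquad
D_j=d\varphi_{v_j}|_{U_j}.$$
We claim that every element of $\bigoplus E_j$ occurs as $(a_1,\dots,a_r)$ for
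some $\varphi$ with $D_1=\dots=D_r=0$.

Fix $j$ and $a\in E_j$, and let $v_j\in V_\chi$. Our orbits have $k\le m-1$
lines in $V_\chi$ other than $\C v_j$. Choose linear forms $l_1,\dots,l_k$ on
$V_\chi$, one vanishing on each of these lines, with $l_i(v_j)=1$. Since
$q-2k\ge1$, there is a linear form $l$ with $l(v_j)=1$ such that
$P=(l_1\cdots l_k)^2\,l^{q-2k}$ satisfies $dP_{v_j}|_{U_j}=0$. Put
$\psi(x)=P(x_\chi)a$ and
$$\varphi=\frac1{|S_j|}\sum_{g\in G}g\circ\psi\circ g^{-1}\in M.$$
At $v_j$, each term with $g\in S_j$ has value $a$ and derivative zero along
$U_j$. The other terms vanish to second order at $v_j$, and all terms vanish
to second order at $v_i$ for $i\ne j$. The claim follows.

\smallskip
{\bf Step two: a general $\varphi$ vanishes at no nonzero weight vector.}
The lines spanned by weight vectors with stabilizer $S$ and character
$\lambda$ form a family of dimension less than $\dim V(S,\lambda)$. By Step
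one, vanishing on one of them imposes $\dim V(S,\lambda^{-q})$ linear
conditions on $\varphi$. So the assertion follows from \eqref{E}. From now on
we consider only such $\varphi$.

\smallskip
{\bf Step three: singular points.}
Suppose $\nabla F_\varphi(x)=0$ with $x\ne0$. Choose a cycle
$(\chi_i)_{i\in\Z/\ell}$ of $\sigma$ on which the components $x_i=x_{\chi_i}$
are not all zero. We have
\begin{equation}\label{eq:sing}
\la\varphi(x_{i-1}),u\ra+\la d\varphi_{x_i}(u),x_{i+1}\ra=0
\qquad\text{for all }u\in V_{\chi_i}.
\end{equation}
If $x_i=0$, then $\varphi(x_{i-1})=0$ because $q\ge2$, and so $x_{i-1}=0$.
Hence all the $x_i$ are nonzero. Put $t_i=\la\varphi(x_i),x_{i+1}\ra$. Taking
$u=x_i$ gives $t_{i-1}+qt_i=0$. Since $(-q)^\ell\ne1$, all the $t_i$ vanish.

Write $x_i=c_iy_i$ with $c_i\in\C^*$ and $y_i=g_iv_{j(i)}$, where $g_i\in G$
and the lines $\C v_1,\dots,\C v_r$ represent the distinct orbits of the
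$\C x_i$. Step one applies to these vectors. Indeed, if $G_\chi$ is the
stabilizer of $\chi$, then at most $[G:G_\chi]$ of the $\chi_i$ are conjugate
to $\chi$, and each contributes at most $[G_\chi:A]$ lines of $V_\chi$.

Fix the $v_j$, the $g_i$ and the function $j(i)$. Let $\beta_i$ be the linear
form on $V_{\chi_i}$ which vanishes on $y_i$ and equals
$\la d\varphi_{y_i}(\cdot),y_{i+1}\ra$ on $g_iU_{j(i)}$. It depends on
$\varphi$ only through $D_{j(i)}$. As $t_i=0$, equation \eqref{eq:sing}
becomes
$$g_{i-1}a_{j(i-1)}=-s_i\beta_i,\qquad\text{where }
s_i=\frac{c_i^{q-1}c_{i+1}}{c_{i-1}^{q}},\qquad\text{so that }\prod_is_i=1.$$
Once the $D_j$ are given, these equations confine each $a_j$ to a line, and
$\prod s_i=1$ is a nontrivial monomial equation on the product of these $r$
lines. So $(a_1,\dots,a_r)$ lies in a set of dimension at most $r-1$. By Step
one, the corresponding $\varphi$ form a subset of $M$ of codimension at least
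$$\sum_j\dim E_j-r+1\ >\ \sum_j\bigl(\dim V(S_j,\lambda_j)-1\bigr),$$
where we used \eqref{E}. The right hand side bounds the dimension of the
family of tuples $(\C v_j)$ with given $(S_j,\lambda_j)$. There are only
finitely many choices for the cycle, $S_j$, $\lambda_j$, $g_i$ and $j(i)$.
Hence $F_\varphi$ is smooth for general $\varphi$.
\end{proof}

Let $J(N)$ be Jordan's constant: every finite subgroup of $\GL(N,\C)$ has an
abelian normal subgroup of index at most $J(N)$. One has $J(N)=(N+1)!$ for
$N\ge71$ (\cite{Co07}).

\begin{corollary}\label{cor:large}
Let $d\ge2J(N)$. An irreducible finite subgroup of $\GL(N,\C)$ fixes a smooth
form of degree $d$ if and only if it satisfies \eqref{E}.
\end{corollary}

\begin{proof}
Assume \eqref{E}, and let $A$ be an abelian normal subgroup of index at most
$J(N)$. Let $p$ be a prime dividing $q$, and $B$ the Sylow $p$-subgroup of
$A$. Applying \eqref{E} repeatedly to $B$ gives $V(B,1)\ne0$. This subspace
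is $G$-stable, so $B=1$. Thus Theorem \ref{thm:large} applies.
\end{proof}

\begin{remark}
The hypothesis on $|A|$ in Theorem \ref{thm:large} cannot be dropped, however
large $d$ is. Let $q\equiv1\pmod3$, $q\ge4$, and
$$G=\{\Diag(a,b,c,1,1)\mid a^q=b^q=c^q=abc=1\}.$$
A character of multiplicity three of a subgroup is trivial, so \eqref{E}
holds. But no monomial of degree $d$ in the first three variables is
invariant. So every invariant hypersurface contains a plane, and is singular.
\end{remark}

\section{Reduction modulo $p$ and passage to higher degrees}

Let $G\subset\GL(V)$ be finite. We call an integer $e\ge2$ \emph{good} for $G$
if $G$ fixes a smooth form of degree $e$.

For the first lemma, let $V$ be irreducible of dimension five, and let $p$ be
a prime such that either $p\nmid|G|$, or $p=5$ and $25\nmid|G|$. Realize $V$
over $\overline\Q_p$, and choose a $G$-stable lattice. The representation has
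$p$-defect zero. So the lattice is projective, and its reduction
$\overline V$ over $\overline\F_p$ is irreducible (\cite[\S16.4]{Se77}).

\begin{lemma}\label{lem:frob}
Suppose that there is an equivariant map
$\varphi:\overline V\to\overline V^*$, homogeneous of degree $q$, which
vanishes only at $0$ and whose components are $p$-th powers. Then $d$ is good.
\end{lemma}

\begin{proof}
The invariant form $\overline F(x)=\la\varphi(x),x\ra$ has gradient $\varphi$.
Let $P$ be a Sylow $p$-subgroup of $G$. The lattice is free over the group
ring of $P$, so $P$ permutes the monomials in suitable coordinates. Hence
$\overline F$ has a $P$-invariant lift. Averaging over the cosets of $P$ gives
a $G$-invariant lift $F$. The resultant of the partial derivatives of $F$ is
nonzero modulo the maximal ideal, so $F$ is smooth.
\end{proof}

In the next lemma, $G$ and $V=\C^N$ are arbitrary.

\begin{lemma}\label{lem:boot}
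Let $f_1,\dots,f_N$ be invariant forms of degrees $e_1,\dots,e_N$ with no
common zero in $\P(V)$. For $I\subset\{1,\dots,N\}$ put
$\la I\ra=\sum_{i\in I}\Z_{\ge0}\,e_i$. Suppose that for every nonempty $I$
with $d\notin\la I\ra$ there are $|I|$ distinct good integers $d'$ with
$d-d'\in\la I\ra$. Then $d$ is good.
\end{lemma}

\begin{proof}
Let $B\subset\P(V)$ be the base locus of the invariant forms of degree $d$. By
Bertini's theorem, a general one is nonsingular outside $B$. For $x\in B$, let
$r(x)$ be the dimension of the span of their gradients at $x$. To be singular
at $x$ imposes $r(x)$ linear conditions. So it suffices to prove that
$r>\dim Z$ at a general point of every irreducible closed subset $Z\subset B$.

Let $I$ be the set of $i$ such that $f_i$ does not vanish identically on $Z$.
Then $\dim Z<|I|$, and $d\notin\la I\ra$ since $Z\subset B$. Let
$F_1,\dots,F_{|I|}$ be smooth invariant forms of the distinct degrees $d_j$
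given by the hypothesis. Let $m_j$ be a monomial of degree $d-d_j$ in the
$f_i$, $i\in I$. As $m_jF_j$ vanishes on $Z$, so does $F_j$, and
$\nabla(m_jF_j)=m_j\nabla F_j$ along $Z$. Hence it suffices to show that the
generic rank $\rho$ of the vectors $\nabla F_j$ on $Z$ exceeds $\dim Z$.

Suppose $\rho\le\dim Z$. On a projective birational model $Z'\to Z$, the span
of the $\nabla F_j$ extends to a subbundle $\mathcal E$ of rank $\rho$ of
$V^*\otimes\mathcal O_{Z'}$. Let $h$ be the pull-back of the hyperplane class.
Since $F_j$ is smooth, $\nabla F_j$ is a nowhere vanishing section of
$\mathcal E(d_j-1)$. Hence the polynomial
$$t\longmapsto c_\rho(\mathcal E(t))\cdot h^{\dim Z-\rho}
=(\deg Z)\,t^\rho+\cdots$$
has the $|I|$ distinct roots $d_j-1$. This is impossible, as $|I|>\rho$.
\end{proof}

When we apply Lemma \ref{lem:boot}, we denote $I$ by the set of its degrees,
and we call $I$ \emph{critical} if $d\notin\la I\ra$.

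\section{Groups with a simple normal subgroup}\label{s:simple}

{\it In this section and the next, $V=\C^5$.}

A perfect linear group which preserves a hypersurface fixes its equation. We
use this without further mention. The eigenvalues quoted for $\PSL(2,11)$ and
$\PSp(4,3)$ can be read from \cite{Atlas}.

\subsection{Subgroups of $\mathfrak S_6$}

\begin{proposition}\label{pp:S6}
The group $\mathfrak A_5=\PSL(2,5)$ preserves a smooth hypersurface of degree
$d$ if and only if $3\nmid q$. Each of $\mathfrak S_5=\PGL(2,5)$,
$\mathfrak A_6$, $\mathfrak S_6$ does so if and only if $\gcd(q,6)=1$.
\end{proposition}

\begin{proof}
An element of order $3$ of $\PSL(2,5)$ has eigenvalues
$1,\omega,\omega,\omega^2,\omega^2$. So $3\nmid q$ in all cases, by Lemma
\ref{lem:E}.

Suppose that $q$ is even. An element of $\mathfrak A_6$ of cycle type $(4,2)$
has eigenvalues $1,-1,-1,i,-i$. By Lemma \ref{lem:E}, this excludes
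$\mathfrak A_6$ and $\mathfrak S_6$. As $d$ is odd, the equation of a
hypersurface preserved by $\PGL(2,5)$ is fixed by its action on $V$ or on
$V\otimes{\rm sgn}$. On $V$, an element of type $(2,2,2)$ has eigenvalues
$1,1,-1,-1,-1$. On $V\otimes{\rm sgn}$, an element of type $(4,1,1)$ has
eigenvalues $1,-1,-1,i,-i$. So $\PGL(2,5)$ is excluded too.

We turn to existence. Put $p_e=\sum x_k^e$. Up to scaling, a singular point of
$p_d$ on $V$ is a sextuple of $q$-th roots of unity with sum zero. By
\cite{LL00}, such a sextuple exists only if $6$ is a sum of primes dividing
$q$. Hence $p_d$ is smooth if $\gcd(q,6)=1$.

It remains to treat $\mathfrak A_5$ in odd degree. The representation $V$ is
induced from a character of order $3$ of $\mathfrak A_4$. So $\mathfrak A_5$
fixes a Fermat form whenever $3\mid d$. We are left with $d\equiv5\pmod6$.

Let $d=5$. The group has two orbits of ten triples in $\{1,\dots,6\}$. They
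are exchanged by taking complements, and each pair lies in two triples of each
orbit. Let $f=\sum\pm x_ix_jx_k$, with the sign given by the orbit, and put
$$f'=\sum_k\Bigl(x_k^3-\frac{p_3}6\Bigr)\frac{\partial f}{\partial x_k}.$$
This is an invariant quintic. Each singular point of $p_5$ is an arrangement
of $(u,u,-u,-u,z,-z)$ with $(u,z)=(1,1)$ or $(1,i)$. The positive triples
through the position of $z$ form a pentagon on the other five positions. Label
it $-z,x_a,x_c,x_e,x_b$ in cyclic order. Expanding $f$ gives
$$f=-(u^2+z^2)(x_a+x_b-x_c-x_e)+4z\,x_a(x_c-x_e).$$
So $f$ restricts to the $(u,z)$-plane as $\pm4u(u^2+z^2)$ or $\pm8u^2z$, and
$f'$ restricts as $(u^3\partial_u+z^3\partial_z)f$. In both cases $f'$ is
nonzero at $(1,1)$ and at $(1,i)$. Thus $f'$ vanishes at no singular point of
$p_5$, and $p_5+tf'$ is smooth for general $t$ by Bertini's theorem.

Let $d\ge11$. We apply Lemma \ref{lem:boot} to $p_2,\dots,p_6$, with the good
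integers $2,3,5,6,9$. A critical set lies in $\{2,4,6\}$, $\{3,6\}$ or
$\{4,5\}$. If it contains $2$, take $d'$ among $3,5,9$. For the subsets of
$\{4,6\}$, take $d'$ among $3,5$. For $\{3\}$ and $\{3,6\}$, take $d'$ among
$2,5$. For $\{5\}$, take one of $2,3,6,9$. The set $\{4,5\}$ is critical only
for $d=11$, and then we take $3,6$.
\end{proof}

\subsection{The group $\PSL(2,11)$}

\begin{proposition}\label{pp:L211}
The group $\PSL(2,11)$ preserves a smooth hypersurface of degree $d$ if and
only if $3\nmid q$ and $q$ is a quadratic non-residue modulo $11$.
\end{proposition}

These are the conditions in line (5) of Example \ref{ex:main}.

\begin{proof}
An element of order $3$ has eigenvalues $1,\omega,\omega,\omega^2,\omega^2$. A
suitable element of order $11$ has eigenvalues $\xi_{11}^r$, where $r$ runs
over the quadratic residues. Since $-1$ is a non-residue, the conditions are
necessary by Lemma \ref{lem:E}. Now assume them.

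We use two known facts, for which we refer to \cite{Ad92}. First, the group
acts by unitary matrices over $\Z[\xi_{11},1/11]$ which fix the Klein cubic
$\sum x_k^2x_{k+1}$. Second, there are invariants of degrees $3,5,6,8,11$ with
no common zero in $\P^4$.

The dual action is by the complex conjugate matrices, which fix the same
cubic. Hence its gradient
$$\kappa(x)=(x_{k-1}^2+2x_kx_{k+1})_k$$
defines equivariant maps $V\to V^*$ and $V^*\to V$. In characteristic
$p\ne3,11$, the map $\kappa$ vanishes only at $0$. Indeed, at any other zero
all the coordinates are nonzero, and multiplying the five equations gives
$2^5=-1$.

Suppose $q=2^b$. Then $b$ is odd, since $2$ is a non-residue. So the iterate
$\kappa^b$ maps $V$ to $V^*$, and $F=\la\kappa^b(x),x\ra$ is invariant. Modulo
$2$, its gradient is a permutation of $(x_k^q)_k$. Thus $F$ is smooth.

Suppose $q=2^bp^a$, with $p$ an odd prime and $a\ge1$. Then $p\ne3,11$. In
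characteristic $p$, compose $\kappa^b$ with the $p^a$-th power map. We obtain
an equivariant map of degree $q$ from $\overline V$ to a Frobenius twist of
$\overline V$ or of $\overline V^*$. The character of $V$ is rational except
on the elements of order $11$, and $q$ is a non-residue. Hence the target has
the Brauer character of $\overline V^*$, and is isomorphic to it. By Lemma
\ref{lem:frob}, $d$ is good.

This covers all the relevant $d<70$ except $36$ and $66$. In particular
\begin{equation}\label{eq:seeds}
3,\ 8,\ 9,\ 11,\ 14,\ 18,\ 20,\ 29,\ 47
\end{equation}
are good. For the remaining degrees we apply Lemma \ref{lem:boot}.

For $d=36$, the critical sets are $\{5\}$, $\{8\}$, $\{11\}$, $\{8,11\}$. We
take $d'=11$, $d'=20$, $d'=3$, and $d'\in\{3,20\}$ respectively. For $d=66$,
they are $\{5\}$ and $\{8\}$, and we take $d'=11$ and $d'=18$.

Let $d\ge70$. Any two coprime numbers among $3,5,6,8,11$ generate a semigroup
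containing $d$. So a critical set is a singleton, $\{3,6\}$ or $\{6,8\}$. If
$\{3,6\}$ is critical, then $d\equiv2\pmod3$, and we take $8,11$. If $\{6,8\}$
is critical, then $d$ is odd, and we take $3,9$. For the singletons, the list
\eqref{eq:seeds} represents all nonzero classes modulo $5$ and modulo $8$, the
classes $2,3,5$ modulo $6$, and the classes $3,7,8,9$ modulo $11$. These are
all the classes needed.
\end{proof}

\subsection{The group $\PSp(4,3)$}

\begin{proposition}\label{pp:PSp}
The group $\PSp(4,3)$ preserves a smooth hypersurface of degree $d$ if and
only if $6\mid d$.
\end{proposition}

\begin{proof}
There are elements with eigenvalues $1,-1,-1,-1,-1$ and
$1,1,\omega,\omega,\omega$. So $6\mid d$ by \eqref{E}.

Conversely, let $6\mid d$. The character $\chi$ of $V$ has values in
$\Q(\omega)$. If $q$ is a prime, then $\chi(g^q)=\overline{\chi(g)}$ for all
$g$ of order prime to $q$. So Lemma \ref{lem:frob} applies to the Frobenius
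map in characteristic $q$. This covers all $d\le60$ except $36$.

The group $\{\pm1\}\times\PSp(4,3)$ is a reflection group, with basic
invariants of degrees $4,6,10,12,18$ (\cite[No.~33]{ST54}). We apply Lemma
\ref{lem:boot} to them. For $d=36$, the only critical set is $\{10\}$, and we
take $d'=6$. For $d\ge66$, a critical set is a singleton or $\{4,12\}$. In the
first case one of $6,12,18,24$ serves. In the second case $d\equiv2\pmod4$,
and we take $6,18$.
\end{proof}

\section{Groups containing the Heisenberg group}\label{s:heis}

We recall the action of $\SL(2,5)\subset\SL(5,\C)$ from \cite{HM73}. Its
central involution is $\iota=A_3^2$, whose centralizer in $H\rt\SL(2,5)$ is
$\mu_5\times\SL(2,5)$. We have $V=V_+\oplus V_-$, where $\iota=\pm1$ on
$V_\pm$. Here $V_+$ is an irreducible representation of $\mathfrak A_5$ of
degree three, and $V_-$ is faithful of degree two. The Borel subgroup
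normalizing $\la\mu_5,A_2\ra$ contains $-A_3$. It acts on the $x_0$-axis by
$\pm1$, and its elements of order $4$ act there by $-1$.

Up to conjugacy, the subgroups of $\SL(2,5)$ which are irreducible on
$\F_5^2$ are
\begin{equation}\label{eq:K}
C_3,\quad C_6,\quad Q_8,\quad \Dic_3,\quad \SL(2,3),\quad \SL(2,5).
\end{equation}

\begin{proposition}\label{pp:Hnec}
Let $K$ be in \eqref{eq:K}, and suppose that $C_5^2\rt K$ preserves a smooth
hypersurface $\{F=0\}$ of degree $d$. Then $5\mid d$, and $C_5^2\rt K$ is
conjugate to a subgroup of the group among {\rm(7)--(10)} attached to $d$.
\end{proposition}

\begin{proof}
The commutator subgroup of $H\rt K$ fixes $F$. It contains $\mu_5$, so
$5\mid d$. If $K\supset\Dic_3$, it also contains an element with eigenvalues
$1,\omega,\omega,\omega^2,\omega^2$, so $3\nmid q$.

Suppose that $K\supset Q_8$ and that $q$ is even. As a representation of
$Q_8$, we have $V=\chi_1\oplus\chi_2\oplus\chi_3\oplus V_-$, where the
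$\chi_i$ are the three nontrivial linear characters. Since $d$ is odd, a twist
of this action by a linear character fixes $F$. By \eqref{E}, this twist
contains the trivial character. So we may assume that it is
$1\oplus\chi_2\oplus\chi_3\oplus V_-$. Then some element has eigenvalues
$1,-1,-1,i,-i$, contrary to Lemma \ref{lem:E}.

Thus $K\supset\Dic_3$ forces $3\nmid q$, and $K\supset Q_8$ forces $2\nmid q$.
The assertion follows from \eqref{eq:K}.
\end{proof}

\begin{proposition}\label{pp:Hlarge}
Let $G=C_5^2\rt K$ be the group among {\rm(7)--(10)} attached to $d$. If
$d\ge2|G|$, then $G$ preserves a smooth hypersurface of degree $d$.
\end{proposition}

\begin{proof}
We twist the action of $K$ by a character $\varepsilon$. It is trivial in case
(7), of order $3$ in cases (8) and (10), and of order $2$ in case (9). Let
$\widetilde G=H\rt K$ be the resulting linear group. By Theorem
\ref{thm:large} with $A=\mu_5$, it suffices to check \eqref{E} for
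$\widetilde G$. Let $V(S,\lambda)\ne0$. Since $5\mid d$, we may assume that
$\mu_5\subset S$. There is nothing to check if $\lambda^d=1$.

Case 1) $S\cap H\ne\mu_5$. Then $S\cap H\cong C_5^2$, and this group has five
eigenlines, permuted transitively by $H$. The stabilizer in $\widetilde G$ of
such a line is conjugate to $C_5^2\rt(K\cap B)$, for a Borel subgroup $B$ of
$\SL(2,5)$. It acts on the line by a character of order dividing $10$. In
cases (9) and (10), where $d$ is odd, the order divides $5$ by the choice of
$\varepsilon$. Hence $\lambda^d=1$.

Case 2) $S\cap H=\mu_5$ and $|S/\mu_5|=5$. A Sylow $5$-subgroup of
$\widetilde G$ consists of monomial matrices of determinant one whose nonzero
entries are fifth roots of unity. So it has exponent $5$, and $\lambda^d=1$.

Case 3) $S\cap H=\mu_5$, and $|S/\mu_5|$ is $1$, $3$ or even. In the even
case $S$ has a central involution, which is conjugate to $\iota$. So in every
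case $S$ is conjugate to $\mu_5\times K'$ with $K'\subset K$. It remains to
check \eqref{E} for $K'$.

In case (7), $q$ is prime to $|K|$. The automorphism
$\xi_{120}\mapsto\xi_{120}^{-q}$ fixes $\sqrt5$, hence the character of $K$ on
$V$. So \eqref{E} is an equality. The same argument applies to the
$2$-subgroups in case (8), where the character is rational and $q$ is odd.

In cases (8) and (10) we have $3\mid q$. A generator of $C_3$ has eigenvalues
$1,\omega,\omega^2$ on $V_+$, and $1,\omega^{\pm1}$ on $V_-$. This gives
\eqref{E} for $C_2$, $C_3$ and $C_6$. The group $\SL(2,3)$ has no stable line.

In case (9), $q$ is even and prime to $3$. A generator of $C_3$ has
eigenvalues $1,\omega,\omega^2$ on $V_+$, and $\omega,\omega^2$ on $V_-$. A
generator of $C_4$ has eigenvalues $1,1,-1,i,-i$. This gives \eqref{E} for
$C_2$, $C_3$, $C_4$ and $C_6$. The only linear character of $\Dic_3$ in $V$ is
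the trivial one.
\end{proof}

\begin{proposition}\label{pp:F0}
The form $F_0$ of \eqref{eq:F0} is smooth and is fixed by $A_1,\dots,A_4$.
These matrices generate $C_5^2\rt\Dic_3$ in $\PGL(5,\C)$.
\end{proposition}

\begin{proof}
Let $T=\Diag(\xi^{k^2})$. Then $A_4=-T\cdot\frac1{\sqrt5}(\xi^{-jk})\cdot T$.
So $A_4$ is symmetric and unitary, and it normalizes $H$. Completing the
square and using $\sum_k\xi^{2k^2}=-\sqrt5$, we find
$$(A_4^2)_{jl}=\frac15\sum_k\xi^{\,j^2+l^2+2k^2-k(j+l)}
=-\frac1{\sqrt5}\,\xi^{-(j^2-jl+l^2)}.$$
Thus $A_4^2=\overline{A_4}=A_4^{-1}$. Doubling $j$ and $k$ changes the sign of
$j^2-jk+k^2$ modulo $5$, so $A_3A_4A_3^{-1}=A_4^{-1}$. Hence
$\la A_3,A_4\ra\cong\Dic_3$, and it acts faithfully on $H/\mu_5$. This proves
the last assertion.

The Fermat form $\Phi=\sum x_k^5$ is fixed by $H$ and $A_3$. Therefore
$$\Phi+\Phi\circ A_4+\Phi\circ A_4^{-1}$$
is fixed by all four matrices. In the expansion of
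$\Phi\circ A_4=-5^{-5/2}\sum_j(\sum_k\xi^{k^2-jk}x_k)^5$, only the monomials
whose indices add up to $0$ modulo $5$ survive. We obtain
\begin{align*}
-5\sqrt5\,\Phi\circ A_4={}&\Phi
+20\sum_kx_k^3\,(\xi^2x_{k+1}x_{k-1}+\xi^3x_{k+2}x_{k-2})\\
&+30\sum_kx_k\,(\xi^4x_{k+1}^2x_{k-1}^2+\xi\,x_{k+2}^2x_{k-2}^2)
+120\,x_0x_1x_2x_3x_4.
\end{align*}
The coefficients for $A_4^{-1}$ are the complex conjugates. Since
$\xi^2+\xi^3=-\tau$ and $\xi+\xi^4=\tau^{-1}$, it follows that
$$F_0=5\sqrt5\,\bigl(\Phi+\Phi\circ A_4+\Phi\circ A_4^{-1}\bigr).$$

Finally, $F_0$ has coefficients in $\Z[\tau]$, and $F_0\equiv\Phi$ modulo $2$
because $\sqrt5=2\tau-1$. In characteristic $2$, the gradient $(x_k^4)_k$ of
$\Phi$ vanishes only at $0$. Hence $F_0$ is smooth.
\end{proof}

\section{Proof of main Theorem}\label{s:proof}

We need the following classical result.

\begin{theorem}[{\cite{Br67}; see also \cite[\S8.5]{Fe71}}]\label{thm:brauer}
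Consider a finite irreducible subgroup of $\GL(5,\C)$ all of whose abelian
normal subgroups are scalar. Up to conjugacy, its image in $\PGL(5,\C)$ is one
of the four groups of Proposition \ref{pp:S6}, or $\PSL(2,11)$, or
$\PSp(4,3)$, or $C_5^2\rt K$ with $K$ in \eqref{eq:K}.
\end{theorem}

Let us prove Theorem \ref{thm:main}. Let $G$ be irreducible, and suppose that
it preserves the smooth hypersurface $\{F=0\}$ of degree $d$.

Suppose first that $G_F$ has an abelian normal subgroup $A$ which is not
scalar. The weight spaces of $A$ are permuted transitively and $5$ is prime,
so they are five lines. We take them as coordinate axes. By smoothness, for
each $k$ some monomial $x_k^qx_{j(k)}$ occurs in $F$. The index $j(k)$ is
unique, because the weights are distinct. The map $j$ commutes with the
transitive action of $G$, so it is the identity or a $5$-cycle. The monomial
group $G_F$ fixes the sum of these five terms of $F$. After rescaling and
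renumbering the coordinates, this sum is the Fermat or the Klein form. Hence
$G$ is conjugate to a subgroup of the group (1) or (2).

Otherwise Theorem \ref{thm:brauer} applies to $G_F$, and (i) follows from
Propositions \ref{pp:S6}, \ref{pp:L211}, \ref{pp:PSp} and \ref{pp:Hnec}.

The Fermat and Klein threefolds are smooth, which gives (ii) for the groups
(1) and (2). For (3)--(6) it is proved in Section \ref{s:simple}. For
(7)--(10) it follows from Propositions \ref{pp:Hlarge} and \ref{pp:F0}. \qed

\section{Application to quintic threefolds}\label{s:quintic}

{\it In this section, $d=5$.} We prove Theorem \ref{thm:quintic}, starting
with its second part.

\begin{proof}[Proof of {\rm(ii)}]
The group $\Gamma=C_5^2\rt C_6$ is generated by the classes of
$A_1,A_2,A_3^2,A_4$. These matrices fix $F_0$ and have determinant one. So
they fix the holomorphic $3$-form, by its expression as a residue.

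Let $P=C_5^2$, and let $u$ generate $C_6$. Then $u$ acts irreducibly on $P$,
and its eigenvalues are the primitive sixth roots of unity in $\F_{25}$. Among
the $22$ groups of \cite[Example 2.1]{OY}, those of order divisible by $150$
are, in the numbering used there,
\begin{gather*}
(1)\ C_5^4\rt\mathfrak S_5,\qquad
(2)\ C_4\times(C_5^3\rt\mathfrak S_3),\qquad
(5)\ \mathfrak S_3\times(C_5^3\rt\mathfrak S_3),\\
(8)\ C_5^2\times C_4\times\mathfrak S_3,\qquad
(9)\ (C_5^2\rt C_2)\times(C_{13}\rt C_3),\\
(14)\ (C_5^2\times C_3^2)\rt D_8,\qquad
(21)\ C_5\times\mathfrak S_5.
\end{gather*}
Suppose that $\Gamma$ embeds in one of them.

In (2), (5), (8), (9) and (14), the Sylow $5$-subgroup is normal. Conjugation
induces on it a subgroup of $\mathfrak S_3$ or a $2$-group. Neither has an
element of order $6$, so these groups are excluded.

In (21), every subgroup of order $25$ contains the center. But $u$ fixes no
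nontrivial element of $P$.

In (1), the subgroup $P\cap C_5^4$ is nontrivial and $u$-stable, so
$P\subset C_5^4$. Then $u$ maps to a permutation of order $6$, which has cycle
type $(3,2)$. The eigenvalues of such a permutation on $\F_5^5$ are square
roots or cube roots of unity. This is a contradiction.

Each of the $11$ groups in \cite[Theorem 10.4]{OY} embeds in one of the $22$.
So that theorem misses $\Gamma$ as well.
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
By Proposition \ref{pp:F0}, $X_0$ is smooth and
$\Aut(X_0)\supset C_5^2\rt\Dic_3$. In particular $\Aut(X_0)$ is irreducible.
The groups of Example \ref{ex:main} attached to $d=5$ are (1), (2), (3) and
(9). The first does not contain $\Gamma$ by (ii), and the orders of the next
two are not divisible by $150$. So $\Aut(X_0)=C_5^2\rt\Dic_3$ by Theorem
\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
If $G$ is irreducible, we apply Theorem \ref{thm:main}. The group
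$\mathfrak A_5$ is $F$-liftable, and it has no proper irreducible subgroup.

Now let $W$ be a $G_F$-stable subspace with $1\le\dim W\le4$. The character
$\delta=\det_W$ is injective on $\mu_5$. If $G_F$ had no element of order
$25$, the kernel of the $5$-primary part of $\delta$ would be a complement to
$\mu_5$. So there is $g\in G_F$ of order $25$. The order of $-4$ modulo $25$
is five. By \eqref{E}, $g$ has five distinct eigenvalues, permuted cyclically
by $\lambda\mapsto\lambda^{-4}$. Choose coordinates which diagonalize $g$,
numbered accordingly. Then the monomials $x_k^4x_j$ in $F$ are exactly the
five monomials $x_k^4x_{k+1}$.

Suppose that $G_F$ has an abelian normal subgroup $A$ which is not scalar.
Since $V$ is reducible, $g$ has no orbit of length five on the weights of
$A$. So $g$ preserves each weight space, and each coordinate axis has a weight
$\chi_k$. We have $\chi_{k+1}=\chi_k^{-4}$. The $\chi_k$ are not all equal, so
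they are distinct. Hence $G_F$ is monomial, and it fixes the sum of the five
terms above. Thus $G$ is conjugate to a subgroup of the group (2) of Example
\ref{ex:main}.

Suppose instead that every abelian normal subgroup lies in $\mu_5$. A
nilpotent normal subgroup is then a $5$-group. It is reducible, hence abelian.
So the Fitting subgroup is $\mu_5$, and $G$ embeds in $\Aut(E)$, where $E$ is
the product of the quasisimple subnormal subgroups of $G_F$. Since $\delta$ is
trivial on $E$, the center of $E$ is trivial. Thus $E$ is a product of
nonabelian simple groups. Such groups have no faithful representation of
degree less than three, so there is only one factor. It has an irreducible
representation of degree three or four, and hence it is $\mathfrak A_5$ or
$\PSL(2,7)$ (\cite{Bl17}). Its outer automorphism group has order two, so
$g\in\mu_5\times E$. This group has no element of order $25$, a contradiction.
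\end{proof}

\begin{remark}\label{rmk:23}
The error in \cite{OY} is the case $n=2$ of Lemma 4.15, whose proof is left to
the reader and which is used in Theorem 8.3. It asserts in particular that a
group of automorphisms of order $50$ is $F$-liftable. But $[A_1]$, $[A_2]$ and
$[A_3^2]$ generate a group of order $50$ acting on the Fermat quintic. This
group is not liftable, since the commutator of $A_1$ and $A_2$ is a nontrivial
scalar.

The lemma serves only to supply liftings, so it is not needed for $F$-liftable
groups. The other groups are covered by Theorem \ref{thm:quintic} (iii).
Hence, granting the treatment of $F$-liftable groups in \cite{OY}, there are
exactly $23$ maximal groups acting on smooth quintic threefolds: the $22$
listed there, and $C_5^2\rt\Dic_3$.
\end{remark}

\end{document}
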